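\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\mathbf{e}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Pb{\mathbb{P}}
\def\M{\mathbf{M}}
\def\p{\boldsymbol{p}}
\newcommand{\equi}{\mathop{\sim}\limits}

\begin{document}

\title[A comparison proof for critical branching L\'evy processes]{On the maximal displacement of critical branching L\'evy processes: a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a critical branching L\'evy process whose offspring distribution has a power tail of index $\beta\in(1,2)$. Profeta found the tail asymptotics of its all-time maximum when the motion has a positive mean, a negative mean, or a regularly varying tail. We give a short proof of these three results, under slightly weaker assumptions. It rests on one elementary comparison lemma, which reduces the problem to inserting the expected answer into the integral equation of the tail. The only further tool, needed when the mean is negative, is the renewal theorem.
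\end{abstract}

\maketitle

\section{Statement of the main result}

\subsection{Introduction}

Let $L$ be a real L\'evy process started from $0$. A particle follows $L$ during an independent exponential time $\e$ of mean $1$. It is then replaced, at its current position, by an independent number $\p$ of particles, which evolve independently by the same rule. Throughout the paper,
\begin{equation}\label{eq:p}
\E[\p]=1\qquad\text{and}\qquad \Pb(\p\geq n)\equi_{n\to+\infty}c_\beta\, n^{-\beta},
\end{equation}
with $\beta\in(1,2)$ and $c_\beta>0$. Almost surely, only finitely many particles are ever born, so the supremum $\M$ of all the positions they visit is finite.

The study of the tail of $\M$ goes back to Sawyer and Fleischman \cite{SaFl}, for Brownian motion. Stable motions were considered in \cite{LaSh, Pro1} and spectrally negative ones in \cite{Pro2}, for offspring distributions with a third moment. Under \eqref{eq:p}, Hou, Jiang, Ren and Song \cite{HJRS} treated centered motions with enough moments, and Profeta \cite{Pro3} treated non-centered and heavy-tailed motions. The two theorems below contain the main results of \cite{Pro3}, as we check in Section~\ref{sec:hyp}. We write
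$$S_t=\sup_{s\leq t}L_s\qquad\text{and}\qquad\Psi(\lambda)=\ln\E\big[e^{\lambda L_1}\big]\in(-\infty,+\infty].$$

\begin{theorem}\label{theo:1}
\leavevmode
\begin{enumerate}
\item Suppose that $\E\big[|L_1|^{\frac{\beta}{\beta-1}}\big]<+\infty$ and $\E[L_1]>0$. Then
$$\Pb(\M\geq x)\equi_{x\to+\infty}\left(\frac{\E[L_1]}{c_\beta\Gamma(2-\beta)}\right)^{\frac1{\beta-1}}x^{-\frac1{\beta-1}}.$$
\item Suppose that $\E[L_1]<0$, that $L$ is not a compound Poisson process, and that $\Psi$ vanishes at some $\omega>0$ and is finite in a neighborhood of $\omega$. Then there is a constant $\kappa_\beta\in(0,+\infty)$ such that
$$\Pb(\M\geq x)\equi_{x\to+\infty}\kappa_\beta\, e^{-\omega x}.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theo:2}
Suppose that $\Pb(S_\e\geq x)\sim\ell_\alpha(x)x^{-\alpha}$ as $x\to+\infty$, with $\alpha>0$ and $\ell_\alpha$ slowly varying, and that $\E[|L_\e|^r]<+\infty$ for some $r$ with $\alpha\frac{\beta-1}{\beta}<r\leq1$. Then
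$$\Pb(\M\geq x)\equi_{x\to+\infty}\left(\frac{\beta-1}{c_\beta\Gamma(2-\beta)}\right)^{\frac1\beta}\ell_\alpha^{\frac1\beta}(x)\,x^{-\frac\alpha\beta}.$$
\end{theorem}

In \cite{Pro3}, each regime has its own proof. The case of a positive mean uses the Wiener--Hopf factorisation, moments of ladder heights and a priori bounds. The case of a negative mean uses the renewal theorem, analytic continuation and the tail of the extinction time. The heavy-tailed case uses Tauberian theorems, with separate arguments for $\alpha<1$, $\alpha=1$ and $\alpha>1$. A second proof for stable motions with positive jumps, also Tauberian, is given in \cite{HJRS2}.

We use sub- and supersolutions instead. The closest earlier argument is due to Lalley and Shao \cite{LaSh}, who credit the idea to L.~Silvestre. For binary branching and symmetric stable motions, they obtain the order of magnitude of the tail from a comparison principle for the fractional Laplacian, and then find the constant through a Feynman--Kac formula. Our observation is that comparison gives the constant as well. It suffices to check the sub- or supersolution inequality near infinity: this costs a translation, and a translation does not change the asymptotics of a regularly varying function. In particular, the heuristic computation in \cite[Section 1.3]{Pro3} becomes a proof. For a negative mean, we borrow two more standard devices: a subsolution made of two exponentials, as in the theory of travelling waves, and a renewal equation in the manner of Goldie \cite{Gol}.

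\subsection{Comments on the hypotheses}\label{sec:hyp}

Theorem~\ref{theo:1} contains \cite[Theorem 1]{Pro3}. There, Point (1) is stated for processes that are not compound Poisson and have a moment of order strictly larger than $\frac\beta{\beta-1}$. In Point (2), $\Psi$ is taken to be analytic near $\omega$, which for a Laplace exponent is the same as being finite near $\omega$.

Theorem~\ref{theo:2} contains \cite[Theorem 3]{Pro3}. The assumptions there are that $\alpha\in(0,2)$, that $\ell_\alpha$ is constant if $\alpha=1$, and that
$$\Pb(S_\e\geq x)\sim\Pb(L_\e\geq x)\sim\ell_\alpha(x)x^{-\alpha},\qquad \Pb(L_\e\leq-x)=O\big(\Pb(L_\e\geq x)\big).$$
They give $\E[|L_\e|^{\alpha/2}]<+\infty$, and $r=\alpha/2$ is admissible because $\frac{\beta-1}\beta<\frac12$.

\subsection{An integral equation}

For $z\in[0,1]$, set
$$G(z)=1-\E\big[(1-z)^{\p}\big],\qquad F(z)=z-G(z),\qquad c=\frac{c_\beta\Gamma(2-\beta)}{\beta-1}.$$
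The following facts are classical.

\begin{lemma}\label{lem:F}
\leavevmode
\begin{enumerate}
\item $G$ is non-decreasing, and $G(a)-G(b)\leq G(d)$ for all $a,b,d\in[0,1]$ with $a-b\leq d$.
\item $F>0$ on $(0,1]$, and $F(z)\sim cz^\beta$ as $z\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G$ is non-decreasing and concave with $G(0)=0$. It is therefore subadditive, which gives (1). Next, $G(z)=z\sum_{k\geq0}\Pb(\p>k)(1-z)^k$ and $\sum_{k\geq0}\Pb(\p>k)=1$. Hence, for $z\in(0,1]$,
$$\frac{F(z)}{z^\beta}=z\sum_{k\geq1}\frac{\Pb(\p>k)}{z^\beta}\big(1-(1-z)^k\big)=\int_0^{+\infty}\frac{\Pb(\p>\lceil t/z\rceil)}{z^\beta}\big(1-(1-z)^{\lceil t/z\rceil}\big)\,dt>0.$$
By \eqref{eq:p}, the integrand is bounded by a constant times $t^{-\beta}\min(1,t)$, and it tends to $c_\beta t^{-\beta}(1-e^{-t})$ as $z\downarrow0$. The integral of this limit is $c$.
\end{proof}

For a measurable function $\varphi:[0,+\infty)\to[0,1]$ and $x\geq0$, define
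$$Q\varphi(x)=\E\left[1_{\{S_\e>x\}}+1_{\{S_\e\leq x\}}\varphi(x-L_\e)\right],\qquad \Delta\varphi=Q\varphi-\varphi.$$
This makes sense since $L_\e\leq S_\e$. For later use, note that
\begin{equation}\label{eq:Delta}
\Delta\varphi(x)=(1-\varphi(x))\,\Pb(S_\e>x)+\E\left[1_{\{S_\e\leq x\}}\big(\varphi(x-L_\e)-\varphi(x)\big)\right].
\end{equation}

Let $u(x)=\Pb(\M>x)$ and $v(x)=G(u(x))$ for $x\geq0$. Thus $v(x)$ is the probability that at least one of $\p$ independent copies of $\M$ exceeds $x$. Now $\M>x$ if and only if the first particle goes above $x$, or a family founded by one of its children does. This gives the usual first-branching equation (compare \cite[Section 1.3]{Pro3}):
\begin{equation}\label{eq:key}
u=Qv,\qquad\text{and hence}\qquad v=G(Qv).
\end{equation}
The function $v$ is non-increasing and tends to $0$, and $v\sim u$ at infinity by Lemma~\ref{lem:F}. Moreover $u(x)\leq\Pb(\M\geq x)\leq u(x-\varepsilon)$ for $0<\varepsilon\leq x$. It is therefore enough to prove both theorems with $v(x)$ in place of $\Pb(\M\geq x)$.

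\subsection{A comparison lemma}

From now on, asymptotic notation refers to $x\to+\infty$.

\begin{lemma}\label{lem:comp}
Let $\varphi:[0,+\infty)\to(0,1]$ be non-increasing with limit $0$.
\begin{enumerate}
\item If $\limsup\Delta\varphi/\varphi^\beta<c$, there is $K\geq0$ such that $v(x+K)\leq\varphi(x)$ for all $x\geq0$.
\item If $\liminf\Delta\varphi/\varphi^\beta>c$, there is $K\geq0$ such that $\varphi(x+K)\leq v(x)$ for all $x\geq0$.
\end{enumerate}
In particular, if $\varphi$ is regularly varying, then $\limsup v/\varphi\leq1$ in the first case and $\liminf v/\varphi\geq1$ in the second.
\end{lemma}

\begin{proof}
Let $f,g:[0,+\infty)\to[0,1]$ be measurable, and let $K,x_0\geq0$ be such that
\begin{align*}
&f(x+K)\leq g(x)&&\text{for }0\leq x<x_0,\\
&f(x+K)\leq G\big(Qf(x+K)\big)\quad\text{and}\quad G\big(Qg(x)\big)\leq g(x)&&\text{for }x\geq x_0.
\end{align*}
We claim that $d=\sup_{x\geq0}\,(f(x+K)-g(x))^+$ is zero. On $\{S_\e>x\}$, the variable whose expectation defines $Qg(x)$ takes the largest possible value, namely $1$. Therefore
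$$Qf(x+K)-Qg(x)\leq\E\left[1_{\{S_\e\leq x\}}\big(f(x-L_\e+K)-g(x-L_\e)\big)\right]\leq d.$$
By Lemma~\ref{lem:F}(1), it follows that $f(x+K)-g(x)\leq G(d)$ for $x\geq x_0$. Thus $d\leq G(d)$, that is, $F(d)\leq0$. By Lemma~\ref{lem:F}(2), $d=0$.

Now Lemma~\ref{lem:F}(2) also shows that, for fixed $b>0$,
\begin{equation}\label{eq:b}
G\big(\varphi+b\varphi^\beta\big)=\varphi+(b-c+o(1))\,\varphi^\beta.
\end{equation}
In case (1), we have $Q\varphi\leq\varphi+b\varphi^\beta$ near infinity for some $b\in(0,c)$. By \eqref{eq:b}, $G(Q\varphi)\leq\varphi$ on some half-line $[x_0,+\infty)$. Choose $K$ with $v(K)\leq\varphi(x_0)$, so that $v(x+K)\leq\varphi(x)$ for $0\leq x<x_0$. In view of \eqref{eq:key}, the claim applies to $f=v$ and $g=\varphi$.

In case (2), we have $Q\varphi\geq\varphi+b\varphi^\beta$ near infinity for some $b>c$. By \eqref{eq:b}, $G(Q\varphi)\geq\varphi$ on some half-line $[K,+\infty)$. The claim applies to $f=\varphi$ and $g=v$, with $x_0=0$.

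The last assertion holds because a regularly varying $\varphi$ satisfies $\varphi(x\pm K)\sim\varphi(x)$.
\end{proof}

\section{Proof of Theorem \ref{theo:1}}

\subsection{The case $\E[L_1]>0$}

Set $\gamma=\frac1{\beta-1}$, so that $\gamma+1=\beta\gamma=\frac\beta{\beta-1}$. By Doob's inequality for the martingale $L_t-t\,\E[L_1]$ and Minkowski's inequality, there is a constant $C$ such that $\E[\sup_{t\leq n}|L_t|^{\gamma+1}]\leq Cn^{\gamma+1}$ for all integers $n\geq1$. Hence $\sup_{t\leq\e}|L_t|$ has a finite moment of order $\gamma+1$. In particular, $\Pb(S_\e>x/2)=o(x^{-\gamma-1})$, and $L_\e$ is integrable with mean $\E[L_1]$.

Let $a>0$ and $\varphi(x)=\min(1,ax^{-\gamma})$. By \eqref{eq:Delta},
$$x^{\gamma+1}\Delta\varphi(x)=\E\left[1_{\{S_\e\leq x/2\}}\,x^{\gamma+1}\big(\varphi(x-L_\e)-\varphi(x)\big)\right]+o(1).$$
The variable inside the expectation tends to $a\gamma L_\e$. It is bounded by $a\gamma2^{\gamma+1}|L_\e|$, since $\varphi$ is Lipschitz on $[x/2,+\infty)$ with constant $a\gamma(x/2)^{-\gamma-1}$. By dominated convergence,
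$$\frac{\Delta\varphi(x)}{\varphi^\beta(x)}\longrightarrow a^{1-\beta}\,\gamma\,\E[L_1].$$
This limit is smaller than $c$ if $a>a_*$ and larger than $c$ if $a<a_*$, where
$$a_*=\left(\frac{\gamma\,\E[L_1]}{c}\right)^{\gamma}=\left(\frac{\E[L_1]}{c_\beta\Gamma(2-\beta)}\right)^{\frac1{\beta-1}}.$$
Applying Lemma~\ref{lem:comp} and letting $a\downarrow a_*$ and $a\uparrow a_*$, we get $x^\gamma v(x)\to a_*$.\qed

\subsection{The case $\E[L_1]<0$}

Fix $\lambda\in(\omega,\beta\omega)$ with $\Psi(\lambda)<1$. On $[0,\lambda]$, the function $\theta\mapsto\E[e^{\theta L_\e}]=1/(1-\Psi(\theta))$ is finite and strictly convex, and it equals $1$ at $0$ and at $\omega$. Consequently,
$$\rho:=\E\big[e^{\lambda L_\e}\big]\in(1,+\infty)\qquad\text{and}\qquad\mu:=\E\big[L_\e e^{\omega L_\e}\big]\in(0,+\infty).$$
For $x\geq0$, let $\tau=\inf\{t:L_t>x\}$. Then $\{S_\e>x\}=\{\tau<\e\}$ almost surely, and $L_\tau\geq x$ on this event. By the strong Markov property and the lack of memory of $\e$, the law of $L_\e-L_\tau$ given $\tau<\e$ is that of $L_\e$. Hence
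\begin{equation}\label{eq:Markov}
\E\left[1_{\{S_\e>x\}}e^{\theta(L_\e-x)}\right]\geq\Pb(S_\e>x)\,\E\big[e^{\theta L_\e}\big],\qquad\theta\in[0,\lambda].
\end{equation}
Taking $\theta=\lambda$ shows that $\Pb(S_\e>x)\leq e^{-\lambda x}$.

\subsubsection{The order of magnitude}

For $\varphi(x)=e^{-\omega x}$, inequality \eqref{eq:Markov} with $\theta=\omega$ gives $Q\varphi(x)\leq\E[e^{\omega(L_\e-x)}]=\varphi(x)$. So Lemma~\ref{lem:comp}(1) applies.

For $\varphi(x)=\frac12(e^{-\omega x}+e^{-\lambda x})$, we use that $\varphi\leq1$ on $[0,+\infty)$, and that $e^{\omega(L_\e-x)}\leq e^{\lambda(L_\e-x)}$ on $\{L_\e>x\}$, to get
$$Q\varphi(x)\geq\E\left[1_{\{L_\e\leq x\}}\varphi(x-L_\e)\right]\geq\frac{e^{-\omega x}+\rho e^{-\lambda x}}2-e^{-\lambda x}\,\E\left[1_{\{L_\e>x\}}e^{\lambda L_\e}\right].$$
Thus $\Delta\varphi(x)\geq\big(\frac{\rho-1}2-o(1)\big)e^{-\lambda x}$, while $\varphi^\beta(x)\leq e^{-\beta\omega x}=o(e^{-\lambda x})$. So Lemma~\ref{lem:comp}(2) applies. Together, these two cases give
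\begin{equation}\label{eq:order}
0<\inf_{x\geq0}e^{\omega x}v(x)\leq\sup_{x\geq0}e^{\omega x}v(x)<+\infty.
\end{equation}

\subsubsection{Existence of the limit}

We use the renewal theorem on the whole line \cite[Sections XI.1 and XI.9]{Fel}, in the following form. Let $(Y_n)$ be a random walk started from $0$, whose step has mean $\mu\in(0,+\infty)$ and is not concentrated on any lattice $d\Z$. Let $R$ be continuous almost everywhere, with $|R(x)|\leq Ce^{-\delta|x|}$ on $\R$ for some $C,\delta>0$ (so that $R$ is directly Riemann integrable). Then
\begin{equation}\label{eq:renewal}
\sum_{n\geq0}\E[R(x-Y_n)]\longrightarrow\frac1\mu\int_\R R(y)\,dy.
\end{equation}

We take the step distribution $e^{\omega y}\,\Pb(L_\e\in dy)$, which has mean $\mu$. If it were concentrated on $d\Z$, then $L_t\in d\Z$ almost surely for almost every $t$. By right-continuity, $L$ would stay in $d\Z$ and would be a compound Poisson process, which is excluded.

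Extend $v$ by $0$ on $(-\infty,0)$ and set, for $x\in\R$,
$$w(x)=e^{\omega x}v(x),\qquad R(x)=w(x)-\E[w(x-Y_1)]=e^{\omega x}\big(v(x)-\E[v(x-L_\e)]\big).$$
The last bracket has bounded variation, so $R$ is continuous outside a countable set. For $x<0$, clearly $|R(x)|\leq e^{\omega x}$. For $x\geq0$, we have $v=Qv-F(u)$ by \eqref{eq:key}, and $0\leq Qv(x)-\E[v(x-L_\e)]\leq\Pb(S_\e>x)$ by the definition of $Q$. Since $F(u(x))=O(e^{-\beta\omega x})$ by \eqref{eq:order}, we obtain
$$|R(x)|\leq e^{\omega x}\big(\Pb(S_\e>x)+F(u(x))\big)=O\big(e^{-(\lambda-\omega)x}\big).$$
Hence \eqref{eq:renewal} holds. Iterating the definition of $R$ gives
$$w(x)=\sum_{k=0}^{n-1}\E[R(x-Y_k)]+\E[w(x-Y_n)].$$
The last term tends to $0$ as $n\to+\infty$, because $w$ is bounded and vanishes on $(-\infty,0)$, and $Y_n\to+\infty$ almost surely. So $w(x)$ is the left-hand side of \eqref{eq:renewal}, and it has a finite limit $\kappa_\beta$ as $x\to+\infty$. By \eqref{eq:order}, $\kappa_\beta>0$.\qed

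\section{Proof of Theorem \ref{theo:2}}

Let $H(x)=\Pb(S_\e>x)\sim\ell_\alpha(x)x^{-\alpha}$ and $h=H^{1/\beta}$. Our test function is a smoothed multiple of $h$. For $a>0$, set
$$\varphi(x)=\min\left(1,\ \frac{a\alpha}\beta\int_x^{+\infty}h(y)\,\frac{dy}y\right).$$
Since $h$ is regularly varying with index $-\alpha/\beta$, Karamata's integration formula \cite[Proposition 1.5.10]{BGT} gives $\varphi\sim ah$.

Fix $\varepsilon\in(0,1)$. On $[\varepsilon x,+\infty)$, the function $\varphi$ is bounded by $\varphi(\varepsilon x)=O(h(x))$, and it is Lipschitz with constant $\frac{a\alpha}\beta\frac{h(\varepsilon x)}{\varepsilon x}=O(h(x)/x)$. So there is a constant $C$, depending on $a$ and $\varepsilon$, such that for large $x$, on the event $\{S_\e\leq(1-\varepsilon)x\}$,
$$|\varphi(x-L_\e)-\varphi(x)|\leq Ch(x)\min\left(1,\frac{|L_\e|}x\right)\leq Ch(x)\,x^{-r}|L_\e|^r.$$
Here we used $r\leq1$. On the event $\{(1-\varepsilon)x<S_\e\leq x\}$, we bound the same difference by $1$. Then \eqref{eq:Delta} yields
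$$\left|\frac{\Delta\varphi(x)}{H(x)}-1\right|\leq\varphi(x)+\left(\frac{H((1-\varepsilon)x)}{H(x)}-1\right)+C\,\E[|L_\e|^r]\,\frac{h(x)x^{-r}}{H(x)}.$$
The first term on the right tends to $0$. So does the third, being regularly varying with index $\alpha\frac{\beta-1}\beta-r<0$. The second tends to $(1-\varepsilon)^{-\alpha}-1$. As $\varepsilon$ is arbitrary, $\Delta\varphi\sim H$, that is,
$$\frac{\Delta\varphi(x)}{\varphi^\beta(x)}\longrightarrow a^{-\beta}.$$
This limit is smaller than $c$ if $a>c^{-1/\beta}$ and larger than $c$ if $a<c^{-1/\beta}$. By Lemma~\ref{lem:comp}, $v\sim(H/c)^{1/\beta}$, which is the statement of Theorem~\ref{theo:2}.\qed

\end{document}
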